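\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumitem,microtype}

\setlist[enumerate]{nosep}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\f}{\mathfrak}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\makeatletter
\newcommand{\plainnote}{\xdef\@thefnmark{}\@footnotetext}
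\makeatother

\title{Undecidability of geodesic completeness for Ricci-flat metrics
on three-step nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We consider the problem of determining which left-invariant
  pseudo-Riemannian metrics on a Lie group are geodesically complete.
  We prove that it has neither an algorithmic nor a semi-algebraic
  solution, even for Ricci-flat metrics of neutral signature on one
  fixed three-step nilpotent group, and hence on one fixed compact
  nilmanifold.  On this group the complete members of an affine line
  of metrics can form any closed subset of the line, the set of
  irrational numbers, or the complement of a non-recursive set of
  integers.  The step is the smallest possible.
\end{abstract}

\plainnote{\emph{MSC2020:} Primary 53C22, Secondary 53C30, 53C50,
22E25, 03D35.}
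\plainnote{\emph{Key words and phrases:} geodesic completeness,
left-invariant metric, nilmanifold, Euler--Arnold equation, Hilbert's
tenth problem.}

\tableofcontents

\section{Introduction}

Arnold \cite{A1} reduced the geodesic equation of a left-invariant
metric to a homogeneous quadratic differential equation on the Lie
algebra.  For indefinite metrics the solutions of this equation may
reach infinity in finite time.  The \emph{completeness problem} asks
for necessary and sufficient conditions, in terms of the Lie bracket
and the scalar product, for this not to happen.  On some groups every
left-invariant metric is complete.  This holds for compact groups
\cite{Mar}, for two-step nilpotent groups \cite{Gue}, and more
generally when the adjoint representation grows at most linearly
\cite{EFSZ}.  Incomplete examples are known on three-step nilpotent
groups \cite{Gue} and on \( \mathrm{SL}(2,\R) \) \cite{GL}.

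In dimension three much more is known.  Bromberg and Medina \cite{BM}
proved that a Lorentzian metric on a unimodular group is incomplete
exactly when its quadratic equation has a non-zero idempotent, which
is a semi-algebraic condition.  Non-unimodular groups are treated in
\cite{CFZ,CF}.  Chaib, Ferreira and Zeghib \cite{CFZ} also examined
the shape of the set of complete metrics.  They noted that it is
closed for the unimodular groups, and found a group for which it is
neither open nor closed, although still semi-algebraic.  For general
groups the completeness problem has remained open; see the
introductions of \cite{EFR} and of the recent paper \cite{CMF}.

Some problems on general polynomial differential equations are known
to be unsolvable.  Arnold \cite{A2} showed that Lyapunov stability is
not a semi-algebraic condition.  Korda \cite{Kor} has proved that it
is undecidable, and Shevchenko, Liu and Liu \cite{SLL} have done the
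same for global asymptotic stability of homogeneous fields.  Whether
one prescribed solution exists for all time is also undecidable
\cite{GBC}.  Geodesic completeness is a different kind of question.
It concerns all solutions in both directions of time, and the equation
has to come from a Lie bracket and a non-degenerate scalar product.

In this paper we give a negative solution of the completeness problem.
We construct a three-step nilpotent Lie group on which no algorithm
decides whether a given rational left-invariant metric is complete.
On the same group the complete metrics do not form a semi-algebraic
set, nor even a countable union of such sets
(Theorem~\ref{thm:undecidable}).  Both facts follow from a realisation
result, Theorem~\ref{thm:realisation}: any subset of \( \R^k \)
defined by the solvability of a polynomial equation in integer and
real unknowns is the set of incomplete members of an affine family of
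metrics.  All our metrics are Ricci-flat, have neutral signature, and
descend to compact quotients.

The method resembles an argument of Luj\'an and Swann \cite[\S 5]{LS}.
They detect incompleteness of a homogeneous space by passing to the
fixed points of Lie algebra involutions, until they reach a totally
geodesic subgroup with geodesic equation
\begin{equation}\label{eq:LS}
  \dot p=z^2,\qquad \dot z=pz.
\end{equation}
Here we first design a
family of equations generalising \eqref{eq:LS}, in which \( z \)
rotates as it grows and can escape only if certain frequencies are
integers.  We then build a group in which these equations govern the
geodesics of the fixed subgroup of an involution.

Section~\ref{sec:prelim} collects the facts we need on left-invariant
metrics and on Diophantine sets.  In Section~\ref{sec:models} we
associate Ricci-flat nilpotent models to linear spaces of quadratic
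vector fields.  In Section~\ref{sec:fields} we study the
generalisations of \eqref{eq:LS} and encode arithmetic in them.  The
main theorems are stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Left-invariant metrics}

A metric is called \emph{complete} if it is geodesically complete, and
a vector field is complete if all its integral curves are defined on
\( \R \).  Time is denoted by \( \tau \), and a dot means
\( d/d\tau \).  The letter \( t \) is reserved for parameters.

Let \( N \) be a Lie group with Lie algebra \( \f n \).  We identify
left-invariant metrics with non-degenerate symmetric bilinear forms
\( g \) on \( \f n \).  By \cite{A1}, a curve is a geodesic if and only
if its left-translated velocity \( u(\tau)\in\f n \) satisfies the
\emph{Euler--Arnold equation}
\begin{equation}\label{eq:EA}
  g(\dot u,X)=g([u,X],u)\qquad\text{for all } X\in\f n.
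\end{equation}
The geodesic and the solution \( u \) have the same maximal interval.

Suppose that \( N \) is nilpotent.  If \( \{e_m\} \) and
\( \{e^m\} \) are \( g \)-dual bases of \( \f n \), then the Ricci
tensor is given by
\begin{equation}\label{eq:ric}
  \begin{split}
    \Ric(X,X)&=\frac14\sum_{m,n}g([e_m,e_n],X)\,g([e^m,e^n],X)\\
    &\qquad-\frac12\sum_m g([X,e_m],[X,e^m]),
  \end{split}
\end{equation}
see for instance \cite{CR}.  If moreover \( N \) is simply-connected
and \( \f n \) has a basis with rational structure constants, then
\( N \) contains a cocompact lattice \( \Gamma \) \cite{Mal}.  A
left-invariant metric descends to \( \Gamma\backslash N \), and it is
complete there if and only if it is complete on \( N \).

\begin{lemma}\label{lem:Gdelta}
  For any Lie group, the complete metrics form a \( G_\delta \) subset
  of the space of left-invariant metrics.
\end{lemma}

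\begin{proof}
  Fix a Euclidean norm on \( \f n \).  Let \( O_n \) be the set of
  metrics for which all solutions of \eqref{eq:EA} with
  \( |u(0)|\leqslant1 \) exist on \( [-n,n] \).  It is open, by
  continuous dependence and compactness of the unit ball.  If
  \( u(\tau) \) is a solution then so is \( \lambda u(\lambda\tau) \),
  so the set of complete metrics is \( \bigcap_nO_n \).
\end{proof}

\subsection{Diophantine sets}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the
following form (see \cite{Dav}).

\begin{theorem}\label{thm:DPRM}
  Every recursively enumerable subset of \( \Z^k \) has the form
  \[
    \{\,t\in\Z^k \mid P(t,x)=0\text{ for some }x\in\Z^d\,\}
  \]
  for some \( d \) and some polynomial \( P \) with integer
  coefficients.
\end{theorem}

It is convenient to allow real unknowns as well.

\begin{definition}
  A set \( \Sigma\subset\R^k \) is \emph{semi-Diophantine} if there is
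  a polynomial \( P \) with integer coefficients such that
  \[
    \Sigma=\{\,t\in\R^k \mid P(t,x,y)=0\text{ for some }
    x\in\Z^d,\ y\in\R^{d'}\,\}.
  \]
\end{definition}

Products and sums of squares show that this class is closed under
finite unions and intersections.  Inequalities \( f\geqslant0 \) may be
used too, since they can be written as \( f=y^2 \).  By
Theorem~\ref{thm:DPRM} the class contains every recursively enumerable
subset of \( \Z^k \).

\begin{lemma}\label{lem:normal}
  Let \( \Sigma\subset\R^k \) be semi-Diophantine.  There are integers
  \( r\geqslant d\geqslant1 \) and affine functions
  \( \varphi_j,\psi_j \), \( j=1,\dots,l \), on \( \R^k\times\R^r \),
  with rational coefficients, such that \( t\in\Sigma \) if and only if
  some \( a\in\R^r \) satisfies
  \begin{equation}\label{eq:system}
    a_1,\dots,a_d\in\Z,\qquad
    \varphi_j(t,a)\,\psi_j(t,a)=1\quad(j=1,\dots,l).
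  \end{equation}
\end{lemma}

\begin{proof}
  Adding an unused integer unknown, we may take \( d\geqslant1 \).  All
  further unknowns introduced below are real.  Give a new name to each
  intermediate result in the evaluation of \( P \), and express
  products through squares by polarisation.  Then \( P=0 \) becomes a
  system of equations \( \lambda=0 \) and \( \lambda=\xi^2 \), where
  \( \lambda \) and \( \xi \) are affine.

  An equation \( \lambda=\xi^2 \) is equivalent to the solvability of
  \[
    y_1=(\xi+h)^2,\quad y_2=(\xi-h)^2,\quad y_3=h^2,\quad
    2\lambda=y_1+y_2-2y_3
  \]
  in \( h,y_1,y_2,y_3 \).  As \( h \) is arbitrary, we may require in
  addition that none of \( \xi+h \), \( \xi-h \), \( h \) equals
  \( \pm1 \).  It therefore remains to express conditions of the form
  ``\( \lambda=\xi^2 \) and \( \xi\ne\pm1 \)''.  Such a condition holds
  if and only if there are \( q,q' \) with
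  \[
    q(\xi-1)=1,\qquad q'(\xi+1)=1,\qquad \tfrac12(q-q')(\lambda-1)=1,
  \]
  because the first two equations give
  \( \frac12(q-q')=1/(\xi^2-1) \).  This is the classical device behind
  Hua's identity.  Finally, \( \lambda=0 \) can be written as
  \( (1+\lambda)\cdot1=1 \).
\end{proof}

\section{Nilpotent models for quadratic vector fields}
\label{sec:models}

In this section we construct metrics whose completeness is equivalent
to that of all the vector fields in a given linear space.  They are
left-invariant versions of the Riemann extensions of Patterson and
Walker \cite{PW}.

\subsection{The metric Lie algebra}

Let \( U=\R^n \), and let \( \cP(U) \) be the space of vector fields on
\( U \) whose components are polynomials of degree at most two.  We
write \( \partial_e \) for the derivative in the constant direction
\( e\in U \).

\begin{definition}
  A linear space \( V\subset\cP(U)^{k+1} \) of tuples
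  \( v=(v^0,\dots,v^k) \) is \emph{admissible} if it is preserved by
  every \( \partial_e \) and contains \( (e,0,\dots,0) \) for every
  constant field \( e \).  It is \emph{rational} if it has a basis of
  tuples with rational coefficients.  For \( t\in\R^k \) we put
  \[
    v_t=v^0+\sum_{j=1}^kt_jv^j,\qquad
    \cF_t(V)=\{\,v_t\mid v\in V\,\}.
  \]
\end{definition}

By Taylor's formula, an admissible space \( V \) and the spaces
\( \cF_t(V) \) are invariant under translations of \( U \).  We define
a bracket on \( \f n=V\oplus V^* \) by declaring both summands abelian
and setting
\[
  [v,\alpha]=\alpha\circ\partial_{v^0(0)},\qquad
  v\in V,\ \alpha\in V^*.
\]
The Jacobi identity holds because the operators \( \partial_e \)
commute.  Any product of three of them is zero, so \( \f n \) is
nilpotent of step at most three.  Since \( v^0(0) \) runs through all
of \( U \), the step is exactly three when \( V \) has an element of
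degree two.  Let \( N \) be the corresponding simply-connected group.

Define \( L_t\colon V\to V \) by
\( L_tv=\bigl(\sum_{j\geqslant1}t_jv^j(0),0,\dots,0\bigr) \).  Then
\( L_t^2=0 \), so \( \Lambda_t=1+L_t \) has inverse \( 1-L_t \).  Also
\( (\Lambda_tv)^0(0)=v_t(0) \).  We set
\begin{equation}\label{eq:metric}
  g_t(v+\alpha,w+\beta)=\alpha(\Lambda_t^{-1}w)+\beta(\Lambda_t^{-1}v).
\end{equation}
This form is non-degenerate, has neutral signature and depends
affinely on \( t \).  The Lie algebra does not depend on \( t \).  If
\( V \) is rational, then in a rational basis of \( V \), completed by
its dual basis, the structure constants are rational, and so are the
coefficients of the affine map \( t\mapsto g_t \).

\begin{proposition}\label{prop:model}
  Let \( V \) be admissible and \( t\in\R^k \).
  \begin{enumerate}
  \item The metric \( g_t \) is complete if and only if every vector
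    field in \( \cF_t(V) \) is complete.
  \item If \( g_t \) is incomplete, then it has incomplete space-like,
    time-like and null geodesics.
  \item For \( X=\Lambda_tv+\alpha \) we have
    \( \Ric(X,X)=-\frac12\Tr\bigl((Dv_t(0))^2\bigr) \), where \( D \)
    denotes the Jacobian matrix.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write \( u=\Lambda_tv+\alpha \).  Testing \eqref{eq:EA} against
  elements of \( V^* \) and against \( \Lambda_tw \), \( w\in V \), we
  obtain
  \begin{equation}\label{eq:geod}
    \dot v=\partial_{v_t(0)}v,\qquad
    \dot\alpha(w)=-\alpha\bigl(\partial_{w_t(0)}v\bigr).
  \end{equation}
  The second equation is linear in \( \alpha \), so the maximal
  interval is that of the first.

  Let \( \bar v \) be an initial value for the first equation, and put
  \( F=\bar v_t \).  If \( x(\tau) \) is the integral curve of \( F \)
  with \( x(0)=0 \), then \( v(\tau)=\bar v(\,\cdot+x(\tau)) \) is a
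  solution, since \( v(\tau)_t(0)=F(x(\tau))=\dot x(\tau) \).
  Conversely, given the solution \( v(\tau) \), define \( x \) by
  \( \dot x=v(\tau)_t(0) \) and \( x(0)=0 \).  Then \( v(\tau) \) and
  \( \bar v(\,\cdot+x(\tau)) \) solve the same linear equation
  \( \dot v=\partial_{\dot x}v \) with the same initial value.  They
  therefore agree, and \( x \) is an integral curve of \( F \).  Hence
  \( v \) and \( x \) have the same maximal interval.  As
  \( \cF_t(V) \) is invariant under translations, this proves (a).

  If \( \bar v \) gives an incomplete solution then \( \bar v\ne0 \).
  The initial value of \( \alpha \) is arbitrary, so
  \( g_t(u,u)=2\alpha(v) \) can be given any value.  This proves (b).

  For (c), the second sum in \eqref{eq:ric} vanishes, because all
  brackets lie in the null subspace \( V^* \).  Let \( \{w_m\} \) be a
  basis of \( V \) with dual basis \( \{\beta^m\} \).  Then the bases
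  \( (\Lambda_tw_m,\beta^m) \) and \( (\beta^m,\Lambda_tw_m) \) of
  \( \f n \) are \( g_t \)-dual.  With \( Rw=\partial_{w_t(0)}v \) we
  have \( g_t([\Lambda_tw,\beta],X)=\beta(Rw) \), and so
  \[
    \Ric(X,X)=-\frac12\sum_{m,n}\beta^n(Rw_m)\,\beta^m(Rw_n)
    =-\frac12\Tr(R^2).
  \]
  The map \( R \) is the composite of \( w\mapsto w_t(0) \) and
  \( e\mapsto\partial_ev \).  Composing these in the other order gives
  \( Dv_t(0) \), which proves the formula.
\end{proof}

\begin{remark}
  The involution \( v+\alpha\mapsto v-\alpha \) is an automorphism of
  \( \f n \) taking \( g_t \) to \( -g_t \), so it preserves the
  Levi-Civita connection.  Its fixed subgroup \( \exp V \) is therefore
  totally geodesic, with geodesics given by the first equation of
  \eqref{eq:geod}.  As in \cite{LS}, incompleteness of this subgroup
  implies that of the whole space.  For our models the converse holds
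  too.
\end{remark}

\subsection{Ricci-flat models}

The Ricci tensor can be cancelled without any effect on completeness.

\begin{proposition}\label{prop:ricci}
  For every rational admissible \( V\subset\cP(U)^{k+1} \) there is a
  rational admissible \( \widehat V\subset\cP(\widehat U)^{k+1} \) such
  that, for all \( t \), the metric \( g_t \) associated to
  \( \widehat V \) is Ricci-flat, and is complete if and only if every
  field in \( \cF_t(V) \) is complete.  If \( V \) has an element of
  degree two, then so does \( \widehat V \).
\end{proposition}

\begin{proof}
  Let \( \widehat U=U\times(U\otimes\C) \) and \( \mu=(1+3i)/4 \), so
  that \( 2\re(\mu^2)=-1 \).  For \( F\in\cP(U) \) put
  \[
    \widehat F(x,y)=\bigl(F(x),\ \mu\,DF(x)y\bigr).
  \]
  Let \( \mathcal Z \) be the space of fields \( (0,Z(x)) \) with
  \( Z\colon U\to U\otimes\C \) affine, and define
  \[
    \widehat V=\{\,(\widehat{v^0},\dots,\widehat{v^k})\mid v\in V\,\}
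    +\mathcal Z^{k+1}.
  \]
  We have \( \partial_{(e,0)}\widehat F=\widehat{\partial_eF} \) and
  \( \partial_{(0,\eta)}\widehat F\in\mathcal Z \), and
  \( \mathcal Z \) is closed under differentiation.  So
  \( \widehat V \) is admissible, and it is clearly rational.

  The elements of \( \cF_t(\widehat V) \) are the fields
  \( \widehat F+(0,Z) \) with \( F\in\cF_t(V) \).  Such a field is
  complete exactly when \( F \) is, because its equation for \( y \) is
  affine in \( y \).  Its Jacobian is block triangular, with diagonal
  blocks \( DF \) on \( U \) and \( \mu\,DF \) on \( U\otimes\C \).
  The real trace of its square is
  \( (1+2\re(\mu^2))\Tr\bigl((DF)^2\bigr)=0 \).  The result now follows
  from Proposition~\ref{prop:model}.
\end{proof}

\section{Quadratic vector fields with an energy integral}
\label{sec:fields}

Let \( W \) be a finite-dimensional real vector space with a symmetric
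bilinear form \( Q \), which may be degenerate.  We write
\( Q(z)=Q(z,z) \).  For an endomorphism \( B \) of \( W \), let
\( X_B \) be the vector field on \( \R\times W \) with equations
\begin{equation}\label{eq:XB}
  \dot p=-Q(z,Bz),\qquad \dot z=pBz.
\end{equation}
It depends linearly on \( B \), and the \emph{energy}
\( E=p^2+Q(z) \) is a first integral.  The choice \( W=\R \),
\( B=1 \), \( Q(z)=-z^2 \) gives \eqref{eq:LS}.

\subsection{Criteria for completeness}

Along a solution of \eqref{eq:XB}, the point \( z \) moves on an orbit
of \( e^{sB} \) with \( \dot s=p \), and it cannot enter the region
\( Q>E \).  This kind of confinement is used in \cite{CFZ} for
three-dimensional groups.  Since admissible spaces are closed under
differentiation, we need a version that survives the addition of an
arbitrary affine field, which destroys both the orbits and the first
integral.

\begin{proposition}\label{prop:complete}
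  Let \( Y \) be an affine vector field on \( \R\times W \).  Then
  \( X_B+Y \) is complete in each of the following cases:
  \begin{enumerate}
  \item \( B \) is skew-symmetric for some Euclidean product on
    \( W \);
  \item all eigenvalues of \( B \) have positive real part, and for
    each \( z\ne0 \) there is \( s\geqslant0 \) with
    \( Q(e^{sB}z)>0 \).
  \end{enumerate}
\end{proposition}

\begin{proof}
  In case (a), \( X_B \) preserves the quadratic form
  \( H=E+c|z|^2 \), which is positive definite for large \( c \).
  Along integral curves of \( X_B+Y \) we then have
  \( |\dot H|\leqslant c'(1+H) \), and completeness follows.

  Now assume (b), and fix a Euclidean norm on \( W \).  The map
  \( (p,z)\mapsto(-p,z) \) takes \( X_B \) to \( -X_B \), so it
  suffices to prove forward completeness for all \( Y \).  Write the
  \( W \)-component of \( Y \) as \( pe+Cz+f \).  Replacing the
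  variable \( z \) by \( z+B^{-1}e \) changes \( X_B \) only by an
  affine field and removes the term \( pe \).  So we may assume that
  \[
    \dot p=-Q(z,Bz)+\ell(p,z),\qquad \dot z=pBz+Cz+f,
  \]
  with \( \ell \) affine.

  By compactness of the unit sphere there are \( s_0,\kappa>0 \) with
  \begin{equation}\label{eq:hill}
    \max_{0\leqslant s\leqslant s_0}Q(e^{sB}z)\geqslant2\kappa|z|^2
    \qquad\text{for all } z\in W.
  \end{equation}
  Increasing \( s_0 \), we may also assume that
  \( \|e^{-s_0B}\|\leqslant1/4 \).  Let \( K\geqslant1 \) be a bound
  for \( \|e^{sB}\| \) on \( |s|\leqslant s_0 \).  Choose
  \( 0<\varepsilon\leqslant1/4 \) so that \( |y|\leqslant K \) and
  \( |y-y'|\leqslant\varepsilon \) imply
  \( |Q(y)-Q(y')|\leqslant\kappa \).

  \smallskip\noindent\emph{Claim.}  There is \( \delta>0 \) with the
  following property.  Suppose that an integral curve is defined on
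  \( [\tau_1,\tau_2] \), where \( \tau_2-\tau_1\leqslant\delta \), and
  that
  \[
    R\coloneqq|z(\tau_1)|\geqslant1,\qquad
    |z|\geqslant R\text{ on }[\tau_1,\tau_2],\qquad
    |z(\tau_2)|\geqslant2KR.
  \]
  Then \( Q(z(\tau))\geqslant\kappa R^2 \) for some
  \( \tau\in[\tau_1,\tau_2] \).

  \smallskip
  To prove this, put \( s(\tau)=\int_{\tau_1}^\tau p \).  Let
  \( \tau_* \) be the first time at which \( |s|=s_0 \), or
  \( \tau_2 \) if there is no such time.  On \( [\tau_1,\tau_*] \) the
  curve \( y=e^{-sB}z \) satisfies
  \[
    \dot y=e^{-sB}(Ce^{sB}y+f),\qquad
    |\dot y|\leqslant K^2\|C\|\,|y|+K|f|.
  \]
  As \( R\geqslant1 \), Gronwall's inequality gives
  \( |y-z(\tau_1)|\leqslant\varepsilon R/K \) once \( \delta \) is
  small enough in terms of \( K \), \( C \), \( f \) and
  \( \varepsilon \) only.  Thus
  \begin{equation}\label{eq:close}
    |z(\tau)-e^{s(\tau)B}z(\tau_1)|\leqslant\varepsilon R
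    \qquad\text{on }[\tau_1,\tau_*].
  \end{equation}
  In particular \( |z(\tau_*)|<2KR \), so \( \tau_*\ne\tau_2 \) and
  \( |s(\tau_*)|=s_0 \).  If \( s(\tau_*)=-s_0 \), then
  \eqref{eq:close} gives \( |z(\tau_*)|\leqslant R/2 \), which is
  excluded.  Hence \( s \) takes every value in \( [0,s_0] \) on
  \( [\tau_1,\tau_*] \).  The claim follows from \eqref{eq:hill},
  \eqref{eq:close} and the choice of \( \varepsilon \).

  Consider now an integral curve on \( [\tau_0,T) \) with
  \( T<\infty \).  We have to show that it is bounded, and we may assume
  \( T-\tau_0\leqslant\delta \).  Put
  \[
    m(\tau)=1+\max_{[\tau_0,\tau]}|E|,\qquad
    R_0=\max\{1,|z(\tau_0)|\}.
  \]
  Suppose that \( |z(\tau)|>2KR_0 \).  Set \( R=|z(\tau)|/(2K) \), and
  let \( \tau_1 \) be the last time before \( \tau \) at which
  \( |z|=R \).  By the claim, \( E\geqslant Q(z)\geqslant\kappa R^2 \)
  somewhere on \( [\tau_1,\tau] \), so
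  \( |z(\tau)|^2\leqslant4K^2m(\tau)/\kappa \).  It follows that
  \( |z|^2\leqslant c_1m \) on all of \( [\tau_0,T) \), and then
  \( p^2=E-Q(z)\leqslant c_2m \), for suitable constants \( c_1,c_2 \).
  Since \( X_B \) preserves \( E \) and the perturbation is affine,
  \[
    |\dot E|\leqslant c_3(1+p^2+|z|^2)\leqslant c_4m.
  \]
  Therefore \( m(\tau)\leqslant m(\tau_0)+c_4\int_{\tau_0}^\tau m \).
  By Gronwall's inequality \( m \) is bounded, and hence so are \( z \)
  and \( p \).
\end{proof}

\begin{lemma}\label{lem:incomplete}
  Suppose that some \( \bar z\in W \) satisfies
  \( Q(e^{sB}\bar z)\leqslant-\frac12e^{6s}\sin^2s \) for all real
  \( s \).  Then \( X_B \) is incomplete.
\end{lemma}

\begin{proof}
  Solve \( \dot s=(1-Q(e^{sB}\bar z))^{1/2} \) with \( s(0)=0 \).  Then
  \( p=\dot s \) and \( z=e^{sB}\bar z \) satisfy \eqref{eq:XB}.  The
  function \( s \) reaches \( +\infty \) at a time
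  \[
    T\leqslant\int_0^\infty\bigl(1+\tfrac12e^{6s}\sin^2s\bigr)^{-1/2}ds
    \leqslant\int_0^\infty\bigl(\tfrac12e^{6s}\sin^2s\bigr)^{-1/4}ds
    <\infty.
  \]
  So \( p \) is unbounded on \( [0,T) \), and the solution does not
  extend to \( T \).
\end{proof}

\subsection{An arithmetic family}
\label{sec:family}

We now choose \( Q \) and \( B \) so that the two alternatives above
distinguish solutions of \eqref{eq:system} from non-solutions.
Detecting integers by the zeros of the sine function goes back at
least to Richardson \cite{Ric}.  Here all phases and amplitudes are
free initial conditions, so we compare frequencies at successive zeros
instead.

Fix \( r,d,l,\varphi_j,\psi_j \) as in Lemma~\ref{lem:normal}.  Let
\( W=\C^{d+2l+2} \), regarded as a real vector space, with coordinates
\[
  z=(z_0,z_1,\dots,z_d,\ w_0,\ w_1^+,\dots,w_l^+,\ w_1^-,\dots,w_l^-),
\]
and put
\begin{equation}\label{eq:Q}
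  Q(z)=\sum_{j=1}^d|z_j-w_0|^2+\sum_{j=1}^l|w_j^++w_j^--z_0|^2
  -(\im z_0)^2.
\end{equation}
For \( (t,a,b)\in\R^k\times\R^r\times\R \) define \( B=B(t,a,b) \) as
the operator for which \( dz/ds=Bz \) is the system
\begin{align*}
  z_0'&=(3+i)z_0, &
  z_j'&=(3+i+2ia_j)z_j,\\
  w_0'&=(2+i-ib)w_0+z_0, &
  (w_j^+)'&=(2+i-i\varphi_j)w_j^++z_0,\\
  && (w_j^-)'&=(1+i+2i\psi_j)w_j^-+2z_0,
\end{align*}
where \( \varphi_j \) and \( \psi_j \) are evaluated at \( (t,a) \).
The system is triangular, and the eigenvalues of \( B \) have real
parts in \( \{1,2,3\} \).  Moreover
\begin{equation}\label{eq:split}
  B(t,a,b)=B^0+\sum_{j=1}^kt_jB^j+A(a,b),
\end{equation}
where \( B^0,\dots,B^k \) are rational and \( A \) is a rational
linear function of \( (a,b) \).  The operator \( A(a,b) \) is diagonal
with imaginary entries, and hence skew-symmetric.

\begin{lemma}\label{lem:arithmetic}
  Let \( B=B(t,a,b) \).
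  \begin{enumerate}
  \item If some \( \bar z\ne0 \) has \( Q(e^{sB}\bar z)\leqslant0 \)
    for all \( s\geqslant0 \), then \( (t,a) \) satisfies
    \eqref{eq:system}.
  \item If \( (t,a) \) satisfies \eqref{eq:system} and
    \( b^2\geqslant8\sum_{j=1}^da_j^2 \), then some \( \bar z \) has
    \( Q(e^{sB}\bar z)\leqslant-\frac12e^{6s}\sin^2s \) for all
    \( s \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The orbits of \( e^{sB} \) are
  \begin{gather*}
    z_0=\zeta_0e^{(3+i)s},\qquad z_j=\zeta_je^{(3+i+2ia_j)s},\qquad
    w_0=\frac{z_0}{1+ib}+\omega_0e^{(2+i-ib)s},\\
    w_j^+=\frac{z_0}{1+i\varphi_j}+\omega_j^+e^{(2+i-i\varphi_j)s},
    \qquad
    w_j^-=\frac{z_0}{1-i\psi_j}+\omega_j^-e^{(1+i+2i\psi_j)s},
  \end{gather*}
  with arbitrary complex constants \( \zeta \) and \( \omega \).
  Clearing denominators shows that, for real \( \varphi \) and
  \( \psi \),
  \begin{equation}\label{eq:mobius}
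    \frac1{1+i\varphi}+\frac1{1-i\psi}=1
    \quad\Longleftrightarrow\quad\varphi\psi=1.
  \end{equation}

  (a) Suppose first that \( \zeta_0=0 \).  Then \( Q \) is a sum of
  squares along the orbit, so \( z_j=w_0 \) and \( w_j^+=-w_j^- \) for
  all \( s\geqslant0 \).  In each of these identities the two sides
  have different exponential rates.  Since \( d\geqslant1 \), all the
  constants vanish, contradicting \( \bar z\ne0 \).

  Thus \( \zeta_0\ne0 \), and \( \im z_0 \) vanishes on a sequence
  \( s_n=s_*+n\pi \), \( n\geqslant0 \), with \( s_*\geqslant0 \).  At
  each \( s_n \) all the squares in \eqref{eq:Q} vanish.  Divide the
  resulting equations by \( z_0(s_n) \) and let \( n\to\infty \).  The
  terms containing the constants \( \omega \) tend to zero.  By
  \eqref{eq:mobius}, the second group of equations gives
  \( \varphi_j\psi_j=1 \).  The first group gives
  \[
    \frac{\zeta_j}{\zeta_0}\,e^{2ia_js_n}\longrightarrow
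    \frac1{1+ib}\ne0.
  \]
  The ratio of consecutive terms of this sequence is
  \( e^{2\pi ia_j} \).  It must equal \( 1 \), so \( a_j\in\Z \).

  (b) Take \( \zeta_0=1 \), \( \zeta_j=1/(1+ib) \) for
  \( j=1,\dots,d \), and all the constants \( \omega \) equal to zero.
  By \eqref{eq:mobius} the second sum in \eqref{eq:Q} vanishes
  identically.  For integers \( a_j \) we have
  \( |\sin a_js|\leqslant|a_j|\,|\sin s| \), so
  \[
    Q(e^{sB}\bar z)
    =e^{6s}\Bigl(\frac4{1+b^2}\sum_{j=1}^d\sin^2(a_js)-\sin^2s\Bigr)
    \leqslant-\frac12e^{6s}\sin^2s.\qedhere
  \]
\end{proof}

\section{The set of complete metrics}
\label{sec:main}

Combining the models of Section~\ref{sec:models} with the family of
Section~\ref{sec:family} gives our two main results.

\begin{theorem}\label{thm:realisation}
  Let \( \Sigma\subset\R^k \) be semi-Diophantine.  There are a
  simply-connected three-step nilpotent Lie group \( N \), a basis of
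  its Lie algebra with rational structure constants, and symmetric
  bilinear forms \( h_0,\dots,h_k \) with rational matrices in this
  basis, with the following properties.  For every \( t\in\R^k \) the
  form \( g_t=h_0+\sum_{j=1}^kt_jh_j \) is a Ricci-flat metric of
  neutral signature, and
  \begin{enumerate}
  \item if \( t\notin\Sigma \), then \( g_t \) is complete;
  \item if \( t\in\Sigma \), then \( g_t \) has incomplete space-like,
    time-like and null geodesics.
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:undecidable}
  There is a simply-connected three-step nilpotent Lie group \( N \),
  with a basis of its Lie algebra having rational structure constants,
  for which the following hold.
  \begin{enumerate}
  \item There is an affine family \( g_t \), \( t\in\R \), of
    left-invariant Ricci-flat metrics, with rational coefficients, such
    that no algorithm decides for a given \( t\in\Z \) whether
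    \( g_t \) is complete.  The same is true for space-like, time-like
    and null completeness.
  \item Let \( \Sigma\subset\R \) be any union of closed intervals with
    rational end points, single points being allowed.  Then there is an
    affine family \( g_t \), \( t\in\R \), of left-invariant Ricci-flat
    metrics such that \( g_t \) is complete exactly for
    \( t\notin\Sigma \).  In particular, the set of complete members
    can be any closed subset of \( \R \), or \( \R\setminus\Q \).
  \item The set of complete left-invariant metrics on \( N \) is a
    \( G_\delta \) set but not an \( F_\sigma \) set.  In particular it
    is not a countable union of semi-algebraic sets.
  \end{enumerate}
  The same statements hold for the induced metrics on a compact
  quotient \( \Gamma\backslash N \).
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
  Describe \( \Sigma \) as in Lemma~\ref{lem:normal}, and take \( W \),
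  \( Q \), \( B^j \) and \( A \) from Section~\ref{sec:family}.  On
  \( U=\R\times W \), let \( V \) be the space of tuples
  \[
    \bigl(cX_{B^0}+X_{A(a,b)}+Y^0,\ cX_{B^1}+Y^1,\ \dots,\
    cX_{B^k}+Y^k\bigr),
  \]
  where \( (c,a,b)\in\R\times\R^r\times\R \) and \( Y^0,\dots,Y^k \)
  are arbitrary affine fields.  It contains all tuples of affine
  fields, so it is admissible.  It is rational and has elements of
  degree two.  Let \( (N,g_t) \) be the model associated to the space
  \( \widehat V \) of Proposition~\ref{prop:ricci}.  All the algebraic
  assertions then hold, \( g_t \) is Ricci-flat, and \( g_t \) is
  complete if and only if every field in \( \cF_t(V) \) is complete.

  By \eqref{eq:split}, the space \( \cF_t(V) \) consists of the fields
  \[
    X_{A(a,b)}+Y\qquad\text{and}\qquad
    c\bigl(X_{B(t,a,b)}+Y\bigr),\quad c\ne0,
  \]
  with \( a \), \( b \) arbitrary and \( Y \) affine.  Fields of the
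  first kind are complete by Proposition~\ref{prop:complete}(a).  If
  \( t\notin\Sigma \), then no \( a \) satisfies \eqref{eq:system}.  By
  Lemma~\ref{lem:arithmetic}(a), every \( B(t,a,b) \) then satisfies
  the hypothesis of Proposition~\ref{prop:complete}(b).  So the fields
  of the second kind are complete too, which proves (a).

  If \( t\in\Sigma \), choose a solution \( a \) of \eqref{eq:system}
  and a sufficiently large \( b \).  By Lemmas \ref{lem:arithmetic}(b)
  and~\ref{lem:incomplete}, the field \( X_{B(t,a,b)}\in\cF_t(V) \) is
  incomplete.  Part (b) now follows from
  Proposition~\ref{prop:model}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
  Let \( H\subset\Z \) be recursively enumerable but not recursive.
  List the closed intervals with rational end points recursively as
  \( I_n=[l_n/q_n,r_n/q_n] \), \( n\geqslant1 \), with integers
  \( l_n\leqslant r_n \) and \( q_n>0 \).  Let \( \Sigma_1 \) be the set
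  of pairs \( (t,\theta)\in\R^2 \) with \( \theta\geqslant0 \) for which
  there are integers \( n\geqslant1 \) and \( m \) such that
  \begin{equation}\label{eq:digit}
    3m+1\leqslant3^n\theta\leqslant3m+\tfrac32,\qquad
    l_n\leqslant q_nt\leqslant r_n.
  \end{equation}
  The set of tuples \( (3^n,l_n,r_n,q_n) \) is recursively enumerable,
  so \( \Sigma_1 \) is semi-Diophantine by Theorem~\ref{thm:DPRM}.
  Apply Theorem~\ref{thm:realisation} to
  \( \Sigma_1\cup(H\times\{-1\}) \).  This gives the group \( N \) and
  an affine family \( g_{t,\theta} \).

  The metric \( g_{t,-1} \) is complete for \( t\notin H \), and has
  incomplete geodesics of all three causal types for \( t\in H \).
  This proves (a).

  For (b), write \( \Sigma=\bigcup_{n\in J}I_n \) and put
  \( \theta=\sum_{n\in J}3^{-n} \).  Modulo \( 3 \), the number
  \( 3^n\theta \) lies in \( [1,\frac32] \) if \( n\in J \) and in
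  \( [0,\frac12] \) otherwise.  So the first condition in
  \eqref{eq:digit} holds for some \( m \) exactly when \( n\in J \).
  Hence \( g_{t,\theta} \) is incomplete exactly for \( t\in\Sigma \).
  Every open subset of \( \R \) is such a union, and so is \( \Q \).

  The set in (c) is a \( G_\delta \) by Lemma~\ref{lem:Gdelta}.  By (b)
  its preimage under a certain continuous map is
  \( \R\setminus\Q \), which is not an \( F_\sigma \) by Baire's
  theorem.  Semi-algebraic sets are \( F_\sigma \), which gives the
  last assertion of (c).  Finally, the lattice \( \Gamma \) exists
  because the structure constants are rational.
\end{proof}

The Euler--Arnold equation of \( g_t \) can be computed from \( t \),
so we also obtain a statement about differential equations.

\begin{corollary}
  There is an \( n \) such that no algorithm decides whether a given
  homogeneous quadratic vector field on \( \R^n \) with rational
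  coefficients is complete.
\end{corollary}

\begin{remark}
  By the Tarski--Seidenberg theorem, conditions such as the existence
  of an idempotent, or of a proper polynomial first integral of a given
  degree, are semi-algebraic in the metric.
  Theorem~\ref{thm:undecidable}(c) shows that no countable list of
  semi-algebraic sufficient conditions covers all complete metrics on
  \( N \).  Thus the criterion of \cite{BM} has no semi-algebraic
  analogue in high dimensions.
\end{remark}

\begin{remark}
  Step three is optimal, since every left-invariant metric on a
  two-step nilpotent group is complete \cite{Gue}.  The dimension of
  our examples is large, and we have not tried to reduce it.  The
  construction relies on neutral signature, and it does not settle the
  completeness problem restricted to Lorentzian metrics or to
  semisimple groups.
\end{remark}

\end{document}
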